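# A short proof of Du's theorem on invariant angles in SL(n,ℝ)/SO(n)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Du determined which pairs of hyperplanes in SL(n,ℝ)/SO(n) admit an invariant additive angle, and gave formulas for such an angle. We give a short proof of the whole theorem, including singular pencils and infinite eigenvalues. The formulas come from Euclidean angles in the plane spanned by the two normals, so the angle axioms need no computation. The non-existence statement follows from the nilpotency of one matrix. No canonical form for matrix pencils is used.

## 1. The theorem

Let $\mathcal P(n)$ be the space of positive definite real symmetric $n\times n$ matrices of determinant 1. The group $SL(n,\mathbb R)$ acts on it by $X\mapsto g^TXg$. A *hyperplane* is a set
$$A^\perp=\{X\in\mathcal P(n):\operatorname{tr}(AX)=0\},$$
where the *normal* $A$ is an indefinite symmetric matrix. A *co-oriented hyperplane* is a normal up to a positive factor. Since positive factors do not matter, the group acts on co-oriented hyperplanes by exactly the maps
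$$A\mapsto h^TAh,\qquad \det h>0.$$
We call these maps *congruences*.

Following Kapovich [K] and Du [D, Definition 3.1], an *invariant angle function* is a function $\theta$ on a set of pairs of co-oriented hyperplanes with the following properties.

- **(I)** $0\le\theta(A,B)\le\pi$. The value is $0$ exactly when $B$ is a positive multiple of $A$, and $\pi$ exactly when it is a negative multiple.
- **(II)** $\theta(h^TAh,h^TBh)=\theta(A,B)$ whenever $\det h>0$.
- **(III)** $\theta(B,A)=\theta(A,B)$ and $\theta(-A,B)=\pi-\theta(A,B)$.
- **(IV)** $\theta(A,B)=\theta(A,E)+\theta(E,B)$ whenever the normal $E$ is a positive linear combination of $A$ and $B$.

As in the proof in [D], it is understood that if $\theta(A,B)$ is defined, then so are the other terms in (II)–(IV). Everything below also holds if all nonzero symmetric matrices are admitted as normals.

Let $A,B$ be linearly independent, let $V$ be their real span, and let $r$ be the largest rank of a matrix in the complexification $V_{\mathbb C}$. Call a complex line through $0$ in $V_{\mathbb C}$ *exceptional* if its matrices have rank less than $r$. There are finitely many such lines, because some $r\times r$ minor is a nonzero binary form on $V_{\mathbb C}$.

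The *(generalized) eigenvalues* of $(A,B)$ are the $\lambda\in\mathbb C$ for which $A-\lambda B$ spans an exceptional line, together with $\infty$ if $B$ spans one. We count $\infty$ as real. Singular pencils, those with $r<n$, are allowed.

**Theorem** (Du [D, Theorem 3.1]). *Consider pairs $(A,B)$ of linearly independent normals.*

1. *On the pairs that have nonreal eigenvalues $\lambda_1,\bar\lambda_1,\dots,\lambda_k,\bar\lambda_k$, where $k\ge1$, an invariant angle function is given by*
$$\theta(A,B)=\frac1k\sum_{i=1}^k|\arg\lambda_i|. \tag{1}$$

2. *On the pairs whose distinct eigenvalues $\lambda_1<\dots<\lambda_k\le\infty$ are all real, where $k\ge3$, an invariant angle function is given by*
$$\theta(A,B)=\arccos\frac{\sum_{i=1}^k\frac{\lambda_{i+1}+\lambda_i}{\lambda_{i+1}-\lambda_i}}{\sqrt{\Big(\sum_{i=1}^k\frac1{\lambda_{i+1}-\lambda_i}\Big)\Big(\sum_{i=1}^k\frac{(\lambda_{i+1}+\lambda_i)^2}{\lambda_{i+1}-\lambda_i}\Big)}}. \tag{2}$$
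*Here $\lambda_{k+1}=\lambda_1$. If $\infty$ is an eigenvalue, the formula means its limit as $\lambda_k\to\infty$.*

3. *A pair with at most two distinct eigenvalues (possibly none), all of them real, is not in the domain of any invariant angle function.*

## 2. Previous work and what is new

The only earlier proof I know is Du's [D, §3].

- Part 1 is a short direct check.
- Part 2 uses a lemma on Möbius reorderings, two inequalities, and repeated applications of the Cauchy–Binet identity. Additivity is proved by verifying the cosine addition formula for (2).
- Part 3 uses the canonical form of real symmetric pencils [LR, Theorem 9.2]. Explicit congruences are constructed for the Jordan-type blocks and for the singular blocks, and are then assembled. The proof ends with eleven cases, several of which reduce to others by sign changes.

The new contribution here is the proof of parts 2 and 3. Our proof of part 1 is a geometric rephrasing of Du's.

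For part 2, we identify (2) as the angle of a quadratic form on $V$ that is independent of the basis, up to scale. All four axioms then hold as soon as the form is definite, and definiteness follows by evaluating it at a basis vector. The coefficients of this form are known in another setting. Up to sign, they are the quantities $I,J,K$ that Arnold, Fuchs, Izmestiev and Tabachnikov [AFIT, §6.2] attach to an ideal hyperbolic polygon, and they determine its barycenter. Arnold and Arreche [AA, §4] show that this barycenter lies inside the polygon, using a sign estimate similar to ours.

For part 3, we keep Du's idea of iterating a congruence that preserves $V$. One kind of congruence suffices for all cases, and we prove that it exists without classifying pencils. The tools are the Fitting decomposition and the standard device of computing the orthogonal complement to the tangent space of an orbit, as in [A].

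None of the cited results is used in the proofs below.

## 3. Existence

The ordinary angle in a Euclidean plane satisfies (I), (III) and (IV), and these properties survive averaging. This gives the following principle.

> Suppose that each plane $V$ in a congruence-invariant class is given a nonempty finite unordered family of inner products, each up to a positive factor. Suppose that congruences respect these families. Then the average of the angles between $A$ and $B$, taken over the family of $V=\operatorname{span}(A,B)$, is an invariant angle function.

Proportional pairs are assigned $0$ or $\pi$, as (I) requires.

The exceptional lines depend only on $V$. Congruences respect them, because congruences are linear and preserve rank. So it suffices to construct inner products from the exceptional lines and to compute their angles.

Given a basis $A,B$ of $V$, we write $x,y$ for the coordinates of $xA+yB$. The linear form $\lambda x+y$ vanishes on $A-\lambda B$.

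### Proof of part 1

For each nonreal exceptional line $L$, choose a complex linear form $\ell$ on $V_{\mathbb C}$ with kernel $L$. Since $L\cap V=0$, it restricts to a real isomorphism $V\to\mathbb C$. Thus $|\ell|^2$ is a positive definite quadratic form on $V$, determined by $L$ up to a positive factor.

For the eigenvalue $\lambda$, take $\ell=\lambda x+y$. It sends $A$ to $\lambda$ and $B$ to $1$, so the angle between $A$ and $B$ is $|\arg\lambda|$. Averaging over the nonreal exceptional lines gives (1). ∎

### Proof of part 2

The exceptional lines are now $k\ge3$ points of the circle $\mathbb P(V)$. List them in order around the circle, with indices modulo $k$. Choose nonzero linear forms $\ell_1,\dots,\ell_k\in V^*$ vanishing on them, and a nonzero alternating bilinear form $\omega$ on $V^*$. Define
$$q=\sum_{i=1}^k\frac{\ell_i\,\ell_{i+1}}{\omega(\ell_i,\ell_{i+1})}. \tag{3}$$
Rescaling an $\ell_i$ or shifting the indices leaves $q$ unchanged. Reversing the order or changing $\omega$ multiplies $q$ by a nonzero constant. Hence the exceptional lines determine the quadratic form $q$ up to a nonzero factor.

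*The form is definite.* Let $B$ be any nonzero vector of $V$. Complete it to a basis $(A,B)$, with eigenvalues $\lambda_1<\dots<\lambda_k\le\infty$. Take $\omega(y,x)=1$ and $\ell_i=\lambda_ix+y$, except that $\ell_k=x$ if $\lambda_k=\infty$. For finite eigenvalues,
$$\ell_i(B)=1,\qquad \omega(\ell_i,\ell_j)=\lambda_j-\lambda_i.$$
If $\lambda_k$ is finite, then
$$q(B)=\sum_{i=1}^{k-1}\frac1{\lambda_{i+1}-\lambda_i}-\frac1{\lambda_k-\lambda_1}>0,$$
because the first summand already exceeds the subtracted term. If $\lambda_k=\infty$, the two terms of (3) containing $\ell_k$ vanish at $B$, and the other $k-2\ge1$ terms are positive.

So $q$ vanishes at no nonzero vector, and is therefore definite. With the normalization just used it is positive definite. By the principle above, its angle is an invariant angle function.

*Its angle is (2).* Suppose first that $\lambda_k$ is finite. Put
$$d_i=\lambda_{i+1}-\lambda_i,\qquad m_i=\tfrac12(\lambda_{i+1}+\lambda_i).$$
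Since $\ell_i\ell_{i+1}=(m_ix+y)^2-d_i^2x^2/4$ and $\sum d_i=0$, we have $q=\sum(m_ix+y)^2/d_i$. The associated inner product satisfies
$$\langle A,A\rangle=\sum\frac{m_i^2}{d_i},\qquad \langle A,B\rangle=\sum\frac{m_i}{d_i},\qquad \langle B,B\rangle=\sum\frac1{d_i}.$$
The usual formula $\cos\theta=\langle A,B\rangle/\sqrt{\langle A,A\rangle\langle B,B\rangle}$ is then (2).

Finally, we may replace $\ell_k=\lambda_kx+y$ by $x+y/\lambda_k$ without changing (3). This tends to $x$ as $\lambda_k\to\infty$, and the denominators in (3) have nonzero limits. Thus $q$ tends to the positive definite form for $\lambda_k=\infty$, and its angles converge as well. ∎

## 4. Non-existence

**Lemma.** *Let $C,D$ be real symmetric $n\times n$ matrices such that $C-\lambda D$ has the same rank for all $\lambda\in\mathbb C\setminus\{0\}$. Then there is a real matrix $h$ with $\det h>0$ and*
$$h^TCh=2C,\qquad h^TDh=D.$$

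*Proof.* It suffices to find a real matrix $Z$ with
$$\Phi(Z):=(Z^TC+CZ,\ Z^TD+DZ)=(C,0).$$
Indeed, differentiation in $t$ then shows that $e^{tZ^T}Ce^{tZ}=e^tC$ and $e^{tZ^T}De^{tZ}=D$, and we take $h=e^{(\log2)Z}$.

Give the space of pairs of real symmetric matrices the trace inner product. For such a pair $(U,W)$,
$$\langle(U,W),\Phi(Z)\rangle=2\operatorname{tr}\big((UC+WD)Z\big).$$
So $(U,W)$ is orthogonal to the image of $\Phi$ exactly when $UC+WD=0$. We must show that every such pair is orthogonal to $(C,0)$, that is, $\operatorname{tr}(UC)=0$. We show that
$$T=UC=-WD$$
is in fact nilpotent.

The matrices $CT=CUC$ and $DT=-DWD$ are symmetric, so $T$ is self-adjoint for both bilinear forms $C$ and $D$. Hence the Fitting decomposition
$$\mathbb R^n=\ker T^n\oplus\operatorname{im}T^n$$
is orthogonal for both: if $T^nv=0$, then $v^TC\,T^nw=(T^nv)^TCw=0$, and likewise for $D$. In an adapted basis the forms are therefore $C_0\oplus C_1$ and $D_0\oplus D_1$. Both $\ker C$ and $\ker D$ lie in $\ker T$, and so in the first summand. Thus $C_1$ and $D_1$ are invertible.

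Suppose that $\operatorname{im}T^n\ne0$. Then $\det(C_1-\lambda D_1)$ has positive degree and nonzero constant term, so it has a complex root $\lambda_0\ne0$. At $\lambda_0$, the second block of $C-\lambda D$ has less than its generic rank, and the first block has at most its generic rank. This contradicts the hypothesis. Hence $T^n=0$. ∎

### Proof of part 3

There are at most two exceptional lines, and they are real. So $V$ has a basis $C,D$ such that each exceptional line is spanned by $C$ or by $D$. Indefiniteness is an open condition, so $V$ contains a normal lying on neither $\mathbb RC$ nor $\mathbb RD$. After multiplying $C$ and $D$ by nonzero real numbers, we may assume that this normal is $C+D$. Put
$$E_m=2^mC+D\qquad(m\ge0).$$
The Lemma applies to $C,D$ and gives a congruence taking each $E_m$ to $E_{m+1}$. In particular, every $E_m$ is a normal.

Suppose that $\theta(A,B)$ is defined. The lines $\mathbb RA$ and $\mathbb RB$ cut $V$ into four open sectors. The rays through the $E_m$ converge strictly monotonically to the ray through $C$, so for some $M$ all the $E_m$ with $m\ge M$ lie in a single sector. By (III), $\theta$ is defined on the pair $(\pm A,\pm B)$ bounding that sector. By two applications of (IV), it is defined on every independent pair of normals inside it.

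For $m>M$, the matrix $E_m$ is a positive combination of $E_M$ and $E_{m+1}$. So (IV) and (II) give
$$\theta(E_M,E_{M+N})=\sum_{m=M}^{M+N-1}\theta(E_m,E_{m+1})=N\,\theta(E_M,E_{M+1})$$
for every $N\ge1$. By (I), the left side is at most $\pi$, while $\theta(E_M,E_{M+1})>0$. This is impossible for large $N$. ∎
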